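\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vk}{\varkappa}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\spanned}{span}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Complete Exponential Separation]
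{Complete Exponential Separation and Optimal Bounds on the Lyapunov
Spectrum of Positive Random Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the whole Lyapunov spectrum of a positive random
dynamical system in a Banach lattice. Mierczy\'nski and Shen proved
that a focusing condition, with a random constant $\vk$, separates the
principal Floquet subspace exponentially from an invariant complement.
First, we show that focusing yields a complete decomposition of
Oseledets type, with separation rates $0<\sigma_1\le\sigma_2\le\cdots$,
without any assumption of compactness or injectivity. We then bound
$\sum_{j\le m}e^{-2\sigma_j}$ in terms of $\vk$, for every $m$. The case
$m=1$ is Hopf's inequality, and the case $m=\infty$ reads
$\sum_j e^{-2\sigma_j}\le\exp\int\ln\frac{(\vk-1)^2}{4\vk}\,d\PP$. For
every $m$ and every value of this integral the resulting bound is the
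best possible. Finally, we determine exactly which sequences
$(\sigma_j)$ occur, both with and without integrability of $\ln\vk$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the part of the Lyapunov spectrum of a
positive random dynamical system that lies below the principal
exponent. The focusing condition is a standard tool for separating the
principal exponent from the others. We show that in a Banach lattice it
controls all the exponents.

The quantitative theory goes back to Birkhoff \cite{Bir} and Hopf
\cite{Hopf}. If the entries of a matrix lie in $[1,\vk]$, and its
eigenvalues are $\mu_1>\abs{\mu_2}\ge\abs{\mu_3}\ge\cdots$, then Hopf's
inequality says that
\begin{equation}\label{eq-hopf}
\abs{\mu_2}\le\frac{\vk-1}{\vk+1}\,\mu_1 .
\end{equation}
See \cite{EvNu1}, \cite{EvNu2} for general cones, and \cite{ArGuDe} for
products of random positive matrices.

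Mierczy\'nski and Shen \cite{MiSh1} developed the corresponding theory
for a positive linear cocycle $U_\omega(t)$ over an ergodic system
$(\theta_t)$, in discrete or continuous time. Their focusing condition
requires a positive vector $\ee$ such that every nonzero $u\ge0$
satisfies
\begin{equation*}
\beta\,\ee\le U_\omega(1)u\le\vk(\omega)\beta\,\ee
\qquad\text{for some }\beta=\beta(\omega,u)>0 .
\end{equation*}
Suppose that the space is a Banach lattice with separable dual, that
the cocycle and its dual are focusing with log-integrable constants and
with vectors whose pairing is positive, and that the usual integrability
condition on $\ln^+\norm{U_\omega(t)}$ holds. Then
\cite[Theorem 3.8]{MiSh1} provides an invariant decomposition
$\spanned\{w(\omega)\}\oplus F(\omega)$, with $w(\omega)$ positive, and
a number $\tilde\sigma\in(0,\infty]$ such that
\begin{equation}\label{eq-ges}
\lim_{t\to\infty}\frac1t\ln
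\frac{\norm{U_\omega(t)|_{F(\omega)}}}{\norm{U_\omega(t)w(\omega)}}
=-\tilde\sigma .
\end{equation}
This is called a generalized exponential separation. To decompose
$F(\omega)$ further they assume in addition that $U_\omega(1)$ is
compact and injective, and use the multiplicative ergodic theorem of
Lian and Lu \cite{LiLu}. Applications are given in \cite{MiSh2},
\cite{MiSh3}.

The hypotheses needed for \eqref{eq-ges} have since been weakened.
Mierczy\'nski, Novo and Obaya \cite{MiNoOb}, and later the same authors
with Kryspin \cite{KMNO}, treat normal reproducing cones and allow
positive vectors to be annihilated. Horan \cite{Hor} shows, in discrete
time, that a finite projective diameter on a set of positive measure
suffices. He estimates the gap between the first two exponents and
deduces quasi-compactness. Lian and Wang \cite{LiWa} obtain a gap after
the $k$th exponent from cones of rank $k$. In each of these results a
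contracted cone produces one gap.

Our aim is to find what focusing implies about all the gaps. Let
$\sigma_1\le\sigma_2\le\cdots$ be the rates at which the successive
directions separate from $w$. Thus $\sigma_1=\tilde\sigma$, and
$\sigma_j=\lambda_1-\lambda_{j+1}$ if the top Lyapunov exponent
$\lambda_1$ is finite. We prove that these rates, and the corresponding
finite-dimensional invariant subspaces, exist as soon as the system is
focusing with positive probability (Theorem \ref{thm-separation}). Our
main result (Theorem \ref{thm-bound}) is the family of inequalities
\begin{equation}\label{eq-main}
\sum_{j=1}^m e^{-2\sigma_j}\le\exp\int_\Omega\ln h_m(\vk)\,d\PP ,
\qquad m=1,2,\dots,\infty,
\end{equation}
where
\begin{equation}\label{eq-h}
h_m(\vk):=\sup_{0<s<m}\frac{s(\vk-1)^2}{(\vk+s)^2}=
\begin{cases}
\dfrac{m(\vk-1)^2}{(\vk+m)^2}&\text{if }\vk\ge m,\\[2ex]
\dfrac{(\vk-1)^2}{4\vk}&\text{if }\vk\le m.
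\end{cases}
\end{equation}
For $m=1$ this is the known random form of \eqref{eq-hopf}. For
$m\ge2$ we have not found it in the literature, even for a single
matrix. The inequalities are optimal, in the sense made precise in
Theorem \ref{thm-optimal}. They also lead to a solution of the inverse
problem (Theorem \ref{thm-inverse}): under the hypotheses of
\cite[Theorem 3.8]{MiSh1}, the possible sequences
$0<\sigma_1\le\sigma_2\le\cdots$ are exactly those with
$\sum e^{-2\sigma_j}<\infty$. If $\vk$ is merely finite, they are
exactly those with $\liminf\sigma_j/\ln j\ge\frac12$.

Hopf's argument shows that a focusing operator shortens an interval
containing the values of a scalar function. We consider $m$ functions
at once and enclose their joint values in an ellipsoid. The main step
(Proposition \ref{prop-ellipsoid}) is that the unit ball is replaced by
an ellipsoid whose squared semi-axes have sum at most $h_m(\vk)$.

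Several ingredients are borrowed. The construction of the principal
direction is the usual projective contraction argument, as in
\cite{MiSh1} and \cite{Hor}. The other subspaces come from the theorem
of Gonz\'alez-Tokman and Quas \cite{GTQ}, applied to an induced cocycle
whose compactness follows from a classical argument of Dunford--Pettis
type. For one bounded kernel, square summability of the eigenvalues is
classical, and $1+h_\infty(\vk)$ is Kantorovich's constant. The finite
matrices in our extremal examples are known in the theory of local
privacy as randomized response and subset selection; see \cite{YeBa},
where the constant $h_\infty$ also appears.

Section \ref{sec-notions} fixes notation and lists the assumptions.
Section \ref{sec-results} contains the definitions and the statements.
Some known facts are collected in Section \ref{sec-prelim}, and the
proofs occupy Section \ref{sec-proofs}.

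\section{Standing Notions and Assumptions}\label{sec-notions}

\subsection{Measurable Linear Skew-Product Semidynamical Systems}

Let $\TT$ be $\ZZ$ or $\RR$, and put $\TT^+=\TT\cap[0,\infty)$.
Throughout, $(\theta_t)_{t\in\TT}$ is a jointly measurable, measure
preserving and ergodic action on a probability space
$(\Omega,\FF,\PP)$, and $X$ is a separable real Banach space. We
consider a system $\Phi=((U_\omega(t)),(\theta_t))$ of bounded linear
operators on $X$ such that $(t,\omega,u)\mapsto U_\omega(t)u$ is jointly
measurable, $U_\omega(0)$ is the identity, and
\begin{equation*}
U_\omega(t+s)=U_{\theta_s\omega}(t)U_\omega(s),
\qquad \omega\in\Omega,\ s,t\in\TT^+ .
\end{equation*}
In our conclusions, measurability on $\Omega$ refers to the completion
of $\FF$.

A family of subspaces of a fixed finite dimension is \emph{measurable}
if it has a basis depending measurably on $\omega$. A family of
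operators $P(\omega)$ is \emph{strongly measurable} if each map
$\omega\mapsto P(\omega)u$ is measurable. A positive function $f$ is
\emph{tempered} if $t^{-1}\ln f(\theta_t\omega)\to0$ as $t\to\pm\infty$,
almost surely. A family of operators is tempered if its norm is. An
\emph{entire orbit} over $\omega$ is a map $v\colon\TT\to X$ with
$v(s+t)=U_{\theta_s\omega}(t)v(s)$ for all $s\in\TT$, $t\in\TT^+$.

\subsection{Banach Lattices}

From now on $X$ is a separable Banach lattice with cone $X^+$ and
$\dim X\ge2$. We write $u>0$ for $u\in X^+\setminus\{0\}$. For $w>0$ put
\begin{equation*}
\norm{u}_w:=\inf\{c\ge0:\abs{u}\le cw\}\in[0,\infty],\qquad
X_w:=\{u\in X:\norm{u}_w<\infty\}.
\end{equation*}
By Kakutani's theorem, $(X_w,\norm{\cdot}_w)$ is isometrically lattice
isomorphic to a space $C(K)$, with $K$ compact, in such a way that $w$
becomes the constant $\one$. We also use the Riesz decomposition
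property: if $u,v,z_1,\dots,z_n\in X^+$ and $u+v=\sum z_i$, then
$z_i=u_i+v_i$ with $u_i,v_i\in X^+$, $\sum u_i=u$ and $\sum v_i=v$. See
\cite[Chapter II]{Sch} for both facts.

Let $1\le\vk<\infty$. An operator $T$ on $X$ is \emph{$\vk$-focusing} if
there is $\ee>0$ such that for each $u>0$ one has
$\beta\ee\le Tu\le\vk\beta\ee$ for some $\beta>0$. For example, on $L_2$
of a probability space, an integral operator whose kernel has values in
$[c,\vk c]$, $c>0$, is $\vk$-focusing with $\ee=\one$.

\subsection{Assumptions}

The first two assumptions are in force throughout.

\medskip
\noindent\textbf{(H1)} (Positivity) \emph{$U_\omega(t)X^+\subset X^+$
for all $\omega$ and $t\in\TT^+$, and $U_\omega(1)u\ne0$ for all
$\omega$ and $u>0$.}

\medskip
\noindent\textbf{(H2)} (Focusing) \emph{There is a measurable
$\vk\colon\Omega\to[1,\infty]$ with $\PP(\vk<\infty)>0$ such that
$U_\omega(1)$ is $\vk(\omega)$-focusing whenever $\vk(\omega)<\infty$.}

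\medskip
\noindent\textbf{(H3)} (Integrability) \emph{The suprema over
$s\in\TT\cap[0,1]$ of $\ln^+\norm{U_\omega(s)}$ and of
$\ln^+\norm{U_{\theta_s\omega}(1-s)}$ are integrable functions of
$\omega$.}

\medskip
Assumption (A3) of \cite{MiSh1} implies (H1) and (H2), and (H3) is
(A1)(i) of that paper. In (H2) the vector $\ee$ may depend on $\omega$
in any way. Nothing is assumed about the dual space or the dual system.
By the cocycle identity, (H1) gives $U_\omega(t)u>0$ for all $u>0$ and
$t\in\TT^+$. Under (H3), Kingman's theorem shows that
\begin{equation*}
\lambda_1:=\lim_{t\to\infty}\frac1t\ln\norm{U_\omega(t)}\in[-\infty,\infty)
\end{equation*}
exists and is constant almost surely.

\section{Definitions and Main Results}\label{sec-results}

We first define complete exponential separation, then quote the
multiplicative ergodic theorem that we need, and then state the results.

\subsection{Definitions}

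\begin{definition}[Principal pair]
A \emph{principal pair} consists of unit vectors $w(\omega)>0$ and
functionals $\ell_\omega\in X^*$, defined on an invariant set of full
measure, with the following properties. The maps $\omega\mapsto
w(\omega)$ and $\omega\mapsto\ell_\omega(u)$ are measurable,
$\ell_\omega(u)>0$ for $u>0$, and $\ell_\omega(w(\omega))=1$. Moreover,
the operators
\begin{equation*}
V_\omega(t):=U_\omega(t)/\rho_t(\omega),\qquad
\rho_t(\omega):=\norm{U_\omega(t)w(\omega)},
\end{equation*}
satisfy $V_\omega(t)w(\omega)=w(\theta_t\omega)$ and
$\ell_{\theta_t\omega}\circ V_\omega(t)=\ell_\omega$.
\end{definition}

The operators $V_\omega(t)$ form a cocycle, and they increase neither of
\begin{equation*}
\norm{u}_{\omega,1}:=\ell_\omega(\abs{u}),\qquad
\norm{u}_{\omega,\infty}:=\norm{u}_{w(\omega)} .
\end{equation*}
We have $\norm{u}_{\omega,1}\le\norm{u}_{\omega,\infty}$ and
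\begin{equation}\label{eq-norms}
\norm{\ell_\omega}^{-1}\norm{u}_{\omega,1}\le\norm{u}\le\norm{u}_{\omega,\infty}.
\end{equation}

\begin{definition}[Complete exponential separation]\label{def-complete}
Let a principal pair and a family of norms $\norm{\cdot}_\omega$ on $X$
be given. We say that $\Phi$ admits a \emph{complete exponential
separation} in these norms if there are
\begin{itemize}
\item real numbers $0=a_0<a_1<\cdots$, which either tend to $\infty$ or
end with some $a_N$, in which case we put $a_{N+1}:=\infty$, and
\item for each finite $a_i$, a measurable family of nonzero
finite-dimensional subspaces $E_i(\omega)$ and a family of closed
subspaces $F_i(\omega)$ of $X$,
\end{itemize}
such that the following holds on an invariant set of full measure. All
operator norms are those induced by the given norms.
\begin{itemize}
\item[(i)] $E_0(\omega)=\spanned\{w(\omega)\}$,
$F_0(\omega)=\ker\ell_\omega$, and
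$F_{i-1}(\omega)=E_i(\omega)\oplus F_i(\omega)$. For $t\in\TT^+$,
$V_\omega(t)E_i(\omega)=E_i(\theta_t\omega)$ and
$V_\omega(t)F_i(\omega)\subset F_i(\theta_t\omega)$.
\item[(ii)] The projections $\Pi_i(\omega)$ onto
$E_0(\omega)\oplus\dots\oplus E_i(\omega)$ along $F_i(\omega)$ are
strongly measurable and tempered.
\item[(iii)] $\lim_{t\to\pm\infty}t^{-1}\ln
\norm{V_\omega(t)u}_{\theta_t\omega}=-a_i$, uniformly for $u$ in the
unit sphere of $E_i(\omega)$. For $t<0$, $V_\omega(t)$ means the inverse
of $V_{\theta_t\omega}(-t)|_{E_i(\theta_t\omega)}$.
\item[(iv)] $\lim_{t\to\infty}t^{-1}\ln
\norm{V_\omega(t)|_{F_i(\omega)}}=-a_{i+1}$.
\end{itemize}
The \emph{separation spectrum} $\sigma_1\le\sigma_2\le\cdots$ lists the
finite $a_i$, $i\ge1$, each $\dim E_i$ times. If this list is finite, it
is continued by the value $\infty$.
\end{definition}

For $0<a<\infty$ the definition gives, almost surely,
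\begin{equation}\label{eq-count}
1+\#\{j:\sigma_j<a\}=\codim\Bigl\{u:\limsup_{t\to\infty}\frac1t
\ln\norm{V_\omega(t)u}_{\theta_t\omega}\le-a\Bigr\}.
\end{equation}

For comparison, a \emph{generalized exponential separation} in the sense
of \cite[Definitions 3.2 and 3.3]{MiSh1} is one invariant decomposition
$X=\spanned\{w(\omega)\}\oplus F(\omega)$ satisfying \eqref{eq-ges},
with $w(\omega)>0$ measurable, $F(\omega)\cap X^+=\{0\}$, and strongly
measurable tempered projections. It is also required that $w(\omega)$
have a constant Lyapunov exponent in $[-\infty,\infty)$ which no vector
exceeds.

\subsection{Oseledets-type Theorem}

\begin{theorem}[Gonz\'alez-Tokman and Quas]\label{thm-met}
Let $S$ be an invertible ergodic measure preserving transformation of a
probability space $G$. Let $\cA(\omega)$, $\omega\in G$, be a strongly
measurable, uniformly bounded family of operators on $X$, and put
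$\cA^{(k)}(\omega)=\cA(S^{k-1}\omega)\cdots\cA(\omega)$. Suppose that
$\cA^{(n)}(\omega)$ is compact for some $n$ and all $\omega$, and that
$k^{-1}\ln\norm{\cA^{(k)}(\omega)}\to0$. Then there are numbers
$0=\hat a_0<\hat a_1<\cdots$, with the conventions of Definition
\ref{def-complete}, measurable families of nonzero finite-dimensional
subspaces $Y_i$, and families of closed subspaces $Z_i$, with
$Z_{-1}=X$, such that on an invariant set of full measure:
\begin{itemize}
\item[(1)] $Z_{i-1}=Y_i\oplus Z_i$,
$\cA(\omega)Y_i(\omega)=Y_i(S\omega)$ and
$\cA(\omega)Z_i(\omega)\subset Z_i(S\omega)$. The projections $Q_i$ onto
$Y_0\oplus\dots\oplus Y_i$ along $Z_i$ are strongly measurable and
tempered.
\item[(2)] $k^{-1}\ln\norm{\cA^{(k)}(\omega)y}\to-\hat a_i$ as
$k\to\pm\infty$, uniformly on the unit sphere of $Y_i(\omega)$, and the
family $(\cA(\omega)|_{Y_i(\omega)})^{-1}$ is tempered.
\item[(3)] As $k\to\infty$, both
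$k^{-1}\ln\norm{\cA^{(k)}(\omega)|_{Z_i(\omega)}}$ and
$k^{-1}\ln\norm{\cA^{(k)}(S^{-k}\omega)|_{Z_i(S^{-k}\omega)}}$ tend to
$-\hat a_{i+1}$.
\end{itemize}
\end{theorem}

Part (1) and the forward growth rates of individual vectors are in
\cite[Theorem A and Section 2]{GTQ}, for a Lebesgue space $G$. A general
$G$ is reduced to this case by the factor map
$\omega\mapsto(\cA(S^k\omega))_{k\in\ZZ}$, because a closed ball of
operators on $X$ is Polish in the strong operator topology. The other
assertions are standard consequences. In a measurable basis which is
uniformly equivalent to a Euclidean one, $\cA|_{Y_i}$ is a bounded
invertible matrix cocycle whose only exponent is finite. So the
logarithms of the absolute determinant and of the norm of the inverse
are integrable, and (2) follows from the two-sided theorem of Oseledets
\cite[Chapter 3]{Arn}. The first limit in (3) follows from the
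Banach--Steinhaus theorem. The second has the same value by Kingman's
theorem applied to $S^{-1}$.

\subsection{Main results}

We begin with the existence of the separation spectrum.

\begin{theorem}[Complete exponential separation]\label{thm-separation}
Assume \textup{(H1)} and \textup{(H2)}.
\begin{itemize}
\item[(1)] $\Phi$ has a principal pair, unique up to null sets, and it
admits a complete exponential separation in the norms
$\norm{\cdot}_{\omega,1}$.
\item[(2)] If $\omega\mapsto\norm{\ell_\omega}$ is tempered, the same
subspaces and numbers form a complete exponential separation in the norm
of $X$.
\item[(3)] Assume also \textup{(H3)}. Then $\norm{\ell_\omega}$ is
tempered if and only if $\Phi$ admits a generalized exponential
separation, and in that case $\tilde\sigma=\sigma_1$. This is so
whenever $\lambda_1>-\infty$, and then the Lyapunov exponents of $\Phi$,
counted with multiplicity, are $\lambda_1$ and
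$\lambda_{j+1}=\lambda_1-\sigma_j$, $j\ge1$.
\end{itemize}
\end{theorem}

Thus the decomposition in \cite[Theorem 3.8]{MiSh1} is always the first
step of a complete one. The next theorem estimates the rates. We
complement \eqref{eq-h} by $h_m(\infty):=m$.

\begin{theorem}[Bounds on the separation spectrum]\label{thm-bound}
Assume \textup{(H1)} and \textup{(H2)}. Then \eqref{eq-main} holds for
every positive integer $m$. In particular,
\begin{equation}\label{eq-single}
\sigma_m\ge\frac12\int_\Omega\ln\frac{m}{h_m(\vk)}\,d\PP .
\end{equation}
If $\ln\vk$ is integrable, then also
\begin{equation}\label{eq-infinite}
\sum_{j=1}^\infty e^{-2\sigma_j}\le
\exp\int_\Omega\ln\frac{(\vk-1)^2}{4\vk}\,d\PP<\infty .
\end{equation}
\end{theorem}

When $\Omega$ is a single point we obtain the following extension of
\eqref{eq-hopf}. It applies to every matrix with entries in $[1,\vk]$.

\begin{corollary}[Hopf's inequality of order $m$]\label{cor-hopf}
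Let $T$ be a $\vk$-focusing operator on $X$. Then $T^3$ is compact. If
$\mu_1>\abs{\mu_2}\ge\cdots$ are the nonzero complex eigenvalues of $T$,
listed with algebraic multiplicity and followed by zeros if necessary,
then
\begin{equation*}
\abs{\mu_2}^2+\dots+\abs{\mu_{m+1}}^2\le h_m(\vk)\,\mu_1^2,
\qquad m\ge1 .
\end{equation*}
\end{corollary}

We turn to the sharpness of the bounds. All examples have $\TT=\ZZ$.

\begin{theorem}[Optimality]\label{thm-optimal}
Let $m$ be a positive integer.
\begin{itemize}
\item[(1)] For every ergodic base and every measurable
$\vk\colon\Omega\to[m,\infty)$ there is a system on $\RR^{m+1}$ with
equality in \eqref{eq-main} and \eqref{eq-single}.
\item[(2)] Let $\vk\in(1,\infty)$ be constant. There is a system with
equality in \eqref{eq-infinite}. For each $d\in\{1,\dots,m\}$ there is a
system with $\sigma_1=\dots=\sigma_m$ and
\begin{equation*}
me^{-2\sigma_m}=\frac{s(\vk-1)^2}{(\vk+s)^2},\qquad s=\frac{m+1-d}{d}.
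\end{equation*}
Hence \eqref{eq-main} is attained when $(m+1)/(\vk+1)$ is an integer,
and for any fixed $\vk$ it is attained up to a factor $1-O(m^{-2})$.
\item[(3)] Fix a nonatomic ergodic base and a number
$\vk_0\in(1,\infty)$. Consider all systems satisfying \textup{(H1)} and
\textup{(H2)} with
\begin{equation*}
\int_\Omega\ln h_\infty(\vk)\,d\PP=\ln h_\infty(\vk_0).
\end{equation*}
Over this class, the suprema of $\sum_{j\le m}e^{-2\sigma_j}$ and of
$me^{-2\sigma_m}$ are both equal to $h_m(\vk_0)$.
\end{itemize}
\end{theorem}

Part (3) gives the best bound for every $m$ and every value of the
integral. If instead $\vk$ is required to be a constant smaller than
$m$, and $(m+1)/(\vk+1)$ is not an integer, we know the best bound only
up to the factor given by (2).

The last theorem describes all separation spectra. It also shows what
the integrability of $\ln\vk$, assumed in \cite{MiSh1}, contributes.

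\begin{theorem}[The possible separation spectra]\label{thm-inverse}
Let $0<\sigma_1\le\sigma_2\le\dots\le\infty$.
\begin{itemize}
\item[(1)] This sequence is the separation spectrum of a system
satisfying \textup{(H1)} and \textup{(H2)} with $\ln\vk$ integrable if
and only if $\sum_je^{-2\sigma_j}<\infty$. The system can be chosen to
satisfy all hypotheses of \cite[Theorem 3.8]{MiSh1}, with $\vk$
constant.
\item[(2)] It is the separation spectrum of a system satisfying
\textup{(H1)} and \textup{(H2)} with $\vk<\infty$ almost surely if and
only if $\liminf_{j\to\infty}\sigma_j/\ln j\ge\frac12$.
\end{itemize}
In both cases the system can be chosen on an $L_2$ space, with
$\norm{U_\omega(1)}=1$ and $\lambda_1=0$.
\end{theorem}

\begin{remark}
Hopf's inequality holds for general cones, but our results need the
lattice structure. Order $\RR\times\ell^2$ by the normal solid cone
$\{(s,y):\norm{y}\le s\}$, and let $T(s,y)=(s,y/2)$. With $\ee=(1,0)$ we
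have $\frac s2\ee\le T(s,y)\le\frac{3s}2\ee$ on the cone, so $\vk=3$.
The eigenvalue $\frac12$ has infinite multiplicity, and the inequality
of Corollary \ref{cor-hopf} fails already for $m=2$, since
$h_2(3)=\frac8{25}<\frac12$.
\end{remark}

\section{Preliminaries}\label{sec-prelim}

Here we recall Birkhoff's contraction theorem, choose the number $\beta$
in the focusing condition linearly, and record two standard lemmas.

\subsection{Hilbert Projective Metric}

For $u,v>0$ let $d(u,v)$ be the infimum of
$\ln(\overline\alpha/\underline\alpha)$ over all positive numbers with
$\underline\alpha v\le u\le\overline\alpha v$. If $\norm u=\norm v=1$,
such numbers satisfy $\underline\alpha\le1\le\overline\alpha$, and
therefore
\begin{equation}\label{eq-d-norm}
\norm{u-v}\le e^{d(u,v)}-1 .
\end{equation}
A linear map preserving $X^+\setminus\{0\}$ does not increase $d$. If
$T$ is $\vk$-focusing, then $T(X^+\setminus\{0\})$ has diameter at most
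$2\ln\vk$, and Birkhoff's theorem \cite{Bir}, \cite{EvNu1} gives
\begin{equation}\label{eq-birkhoff}
d(Tu,Tv)\le\frac{\vk-1}{\vk+1}\,d(u,v)\qquad\text{if }d(u,v)<\infty .
\end{equation}

\subsection{Focusing operators in Banach lattices}

\begin{lemma}\label{lem-linear}
If $T$ is $\vk$-focusing with vector $\ee$, there is a positive linear
functional $b$ such that $b(u)\ee\le Tu\le\vk\,b(u)\ee$ for all
$u\in X^+$.
\end{lemma}

\begin{proof}
For $u\in X^+$ put
\begin{equation*}
p(u)=\max\{\beta\ge0:\beta\ee\le Tu\},\qquad
q(u)=\min\{\beta\ge0:Tu\le\vk\beta\ee\}.
\end{equation*}
Both functions are positively homogeneous, $p$ is superadditive, $q$ is
subadditive, and $q\le p$ by focusing. Let $b(u)$ be the infimum of
$\sum p(u_i)$ over all finite decompositions $u=\sum u_i$ in $X^+$. Then
$q\le b\le p$, which gives the asserted inequalities. Clearly $b$ is
positively homogeneous and subadditive. If $u+v=\sum z_i$ in $X^+$, the
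Riesz decomposition $z_i=u_i+v_i$ gives
\begin{equation*}
\sum p(z_i)\ge\sum p(u_i)+\sum p(v_i)\ge b(u)+b(v).
\end{equation*}
So $b$ is additive on $X^+$, and it extends linearly to $X$.
\end{proof}

\subsection{Singular values and tempered functions}

The singular values of an $m\times m$ matrix $M$ are denoted by
$s_1(M)\ge\dots\ge s_m(M)$. We put $\norm{M}_2^2=\sum s_j(M)^2$, and
write $\abs\xi$ for the Euclidean norm of $\xi\in\RR^m$.

\begin{lemma}\label{lem-horn}
$\sum_{j=1}^m s_j(M_n\cdots M_1)^{2/n}\le\prod_{k=1}^n\norm{M_k}_2^{2/n}$.
\end{lemma}

\begin{proof}
By Horn's inequalities, $(s_j(M_n\cdots M_1))_j$ is weakly log-majorized
by $(\prod_ks_j(M_k))_j$. Hence the left side is at most
$\sum_j\prod_ks_j(M_k)^{2/n}$; see \cite[Section 3.3]{HoJo}. Now apply
H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem-tempered}
If $g\colon\Omega\to\RR$ is measurable and $(g-g\circ\theta_1)^+$ is
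integrable, then $g(\theta_n\omega)/n\to0$ almost surely as
$n\to\pm\infty$ through the integers.
\end{lemma}

\begin{proof}
By the Birkhoff ergodic theorem, $(g-g\circ\theta_n)/n$ and
$(g\circ\theta_{-n}-g)/n$ converge almost surely in $[-\infty,\infty)$
as $n\to\infty$. Both tend to zero in probability.
\end{proof}

\section{Proofs of Main Results}\label{sec-proofs}

\subsection{Complete exponential separation and proof of Theorem
\ref{thm-separation}}

We start with the principal pair. The argument is the familiar one, and
we include it because we need the precise estimates under (H1) and (H2)
alone.

\begin{proposition}\label{prop-pair}
There are an invariant set $\Omega_1$ of full measure, a principal pair
on $\Omega_1$, and a number $\eta>0$ such that for $\omega\in\Omega_1$:
\begin{itemize}
\item[(1)] every entire orbit $v$ over $\omega$ with values in
$X^+\setminus\{0\}$ satisfies $v(0)=\norm{v(0)}w(\omega)$;
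\item[(2)] for all sufficiently large $t$ and all $u\in X$,
\begin{equation*}
\norm{V_\omega(t)u-\ell_\omega(u)w(\theta_t\omega)}_{\theta_t\omega,\infty}
\le e^{-\eta t}\norm{u}_{\omega,1};
\end{equation*}
\item[(3)] if $\vk(\omega)<\infty$, then
$\norm{V_\omega(1)u}_{\theta_1\omega,\infty}\le
\vk(\omega)^2\norm{u}_{\omega,1}$ for all $u\in X$.
\end{itemize}
The principal pair is unique up to null sets.
\end{proposition}

\begin{proof}
Choose $C>1$ with $\delta:=\PP(\vk\le C)>0$. Let $\Omega_1$ consist of
those $\omega$ for which $D=\{s\in\TT:\vk(\theta_s\omega)\le C\}$ has
density $\delta$ on both half-lines. This set is invariant, and it has
full measure by the ergodic theorem. Let $\omega\in\Omega_1$. For large
$t$, a maximal $1$-separated subset of $D\cap[0,t-1]$ has at least
$\delta t/3$ points. Factor $U_\omega(t)$ through the unit time steps
starting at these points. The first step makes the diameter of the image
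of $X^+\setminus\{0\}$ at most $2\ln C$, and \eqref{eq-birkhoff} applies
to each later one. So the diameter $\Delta(t)$ of
$U_\omega(t)(X^+\setminus\{0\})$ decays exponentially, at a rate
depending only on $C$ and $\delta$. The same holds for
$U_{\theta_{-t}\omega}(t)(X^+\setminus\{0\})$.

Let $W_t(\omega)$ be the set of unit vectors in the latter set. The sets
$W_t(\omega)$ decrease with $t$, and by \eqref{eq-d-norm} their closures
shrink to a single unit vector $w(\omega)>0$. This gives (1). For any
fixed $u>0$, $w(\omega)$ is the limit of the normalized vectors
$U_{\theta_{-n}\omega}(n)u$, so it is measurable. After normalization,
$U_\omega(s)$ maps $W_t(\omega)$ onto $W_{t+s}(\theta_s\omega)$. Hence
$V_\omega(s)w(\omega)=w(\theta_s\omega)$.

For $u>0$ and $\Delta(t)<\infty$, let $\underline\alpha_t$ and
$\overline\alpha_t$ be the best constants in
\begin{equation*}
\underline\alpha_t\,w(\theta_t\omega)\le V_\omega(t)u\le
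\overline\alpha_t\,w(\theta_t\omega).
\end{equation*}
Then $\underline\alpha_t>0$ is nondecreasing, $\overline\alpha_t$ is
nonincreasing, and $\overline\alpha_t\le e^{\Delta(t)}\underline\alpha_t$.
Their common limit $\ell_\omega(u)>0$ satisfies
\begin{equation*}
\abs{V_\omega(t)u-\ell_\omega(u)w(\theta_t\omega)}\le
(e^{\Delta(t)}-1)\,\ell_\omega(u)\,w(\theta_t\omega).
\end{equation*}
It follows that $\ell_\omega$ is additive and positively homogeneous, so
it extends to a positive, hence bounded, linear functional. For $u>0$ we
have $\ell_\omega(u)=\lim_n\norm{V_\omega(n)u}$, which is measurable.
The identities $\ell_\omega(w(\omega))=1$ and
$\ell_{\theta_s\omega}\circ V_\omega(s)=\ell_\omega$ are immediate from
the construction. The last displayed estimate, applied to $u^+$ and
$u^-$, gives (2). If $\vk(\omega)<\infty$, then
$\overline\alpha_1\le\vk(\omega)^2\underline\alpha_1\le
\vk(\omega)^2\ell_\omega(u)$ for $u>0$. Applied to $\abs u$, this gives
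(3).

Another principal pair has the same $w$ by (1). Applying its functional
at $\theta_t\omega$ to the vector in (2) and letting $t\to\infty$, we
see that it has the same $\ell_\omega$.
\end{proof}

The function $\ln\norm{V_\omega(1)}$ need not be integrable, so we pass
to an induced cocycle, which will be bounded. Fix $\tau\in\TT$,
$\tau\ge1$, such that $\theta_\tau$ is ergodic. For $\TT=\ZZ$ take
$\tau=1$. For $\TT=\RR$ we may first assume that $\FF$ is countably
generated. Indeed, $\vk$ and $U$ remain (jointly) measurable for some
countably generated $\FF_0\subset\FF$. Inductively, there are countably
generated $\FF_{n+1}\supset\FF_n$ in $\FF$ such that $\theta$ is
measurable from $\mathfrak B(\RR)\otimes\FF_{n+1}$ to $\FF_n$, and we
replace $\FF$ by the $\sigma$-algebra generated by all $\FF_n$. Then
$L_2(\PP)$ is separable, and $\theta_\tau$ is ergodic for all but
countably many $\tau$ \cite{PuSh}.

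Choose $C\ge1$ so that
\begin{equation*}
G:=\{\omega\in\Omega_1:\vk(\omega)\le C,\ \norm{\ell_\omega}\le C\}
\end{equation*}
has positive measure. After a null set is removed from $G$, the first
return map $S$ of $\theta_\tau$ to $G$ is invertible, and it is ergodic
for the normalized measure. Write $S\omega=\theta_{r(\omega)}\omega$,
where the return time $r(\omega)\in\{\tau,2\tau,\dots\}$ has mean
$\bar r=\tau/\PP(G)$. Put $\cA(\omega):=V_\omega(r(\omega))$. By
Proposition \ref{prop-pair}(3) and \eqref{eq-norms},
\begin{equation}\label{eq-A}
\norm{\cA(\omega)u}\le\norm{\cA(\omega)u}_{S\omega,\infty}\le
C^2\norm{u}_{\omega,1}\le C^3\norm u .
\end{equation}

\begin{lemma}\label{lem-compact}
For $\omega\in G$ and $k\ge1$ we have
$1\le\norm{\cA^{(k)}(\omega)}\le C^3$, and $\cA^{(3)}(\omega)$ is
compact.
\end{lemma}

\begin{proof}
The bounds follow from \eqref{eq-A}, since $V$ preserves $w$ and does
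not increase $\norm{\cdot}_{\omega,\infty}$. Put $\omega_j=S^j\omega$
and identify $X_{w(\omega_j)}$ with $C(K_j)$. The functional
$\ell_{\omega_j}$ becomes a probability measure $\pi_j$ on $K_j$, and
$\norm{\cdot}_{\omega_j,1}$ becomes the norm of $L_1(\pi_j)$.

Let $(u_n)$ be bounded in $X$. Then $g_n=\cA(\omega)u_n$ is bounded in
$C(K_1)$. Passing to a subsequence, we may assume that it converges
weakly in $L_2(\pi_1)$. By \eqref{eq-A}, for each $z\in K_2$ the
functional $g\mapsto(\cA(\omega_1)g)(z)$ is bounded in the norm of
$L_2(\pi_1)$. So the uniformly bounded functions $\cA(\omega_1)g_n$
converge pointwise on $K_2$. By dominated convergence they form a Cauchy
sequence in $L_1(\pi_2)$. By \eqref{eq-A} again,
$\cA(\omega_2)\cA(\omega_1)g_n$ is a Cauchy sequence in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-separation}]
(1) By Lemma \ref{lem-compact}, Theorem \ref{thm-met} applies to $\cA$.
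Let $G_0$ be an $S$-invariant set of full measure in $G$ on which all
its conclusions hold, and on which the forward and backward averages of
$r$ converge to $\bar r$. The set
$\Omega_0=\bigcup_{t\in\TT}\theta_tG_0$ is invariant and has full
measure. Put $a_i=\hat a_i/\bar r$.

Fix $\omega\in\Omega_0$. We abbreviate $\norm{\cdot}_{\theta_t\omega,1}$
and $\norm{\cdot}_{\theta_t\omega,\infty}$ to $\norm{\cdot}_{t,1}$ and
$\norm{\cdot}_{t,\infty}$, and write $V(t,s)=V_{\theta_s\omega}(t-s)$.
Let $\cE_i$ be the vector space of entire orbits $v$ of the cocycle $V$
over $\omega$ such that
\begin{equation}\label{eq-two-sided}
\norm{v(t)}_{t,1}\le e^{-a_it+o(\abs t)}\qquad\text{as }t\to\pm\infty .
\end{equation}
Define
\begin{equation*}
E_i(\omega):=\{v(0):v\in\cE_i\},\qquad
F_i(\omega):=\Bigl\{u:\limsup_{t\to\infty}\frac1t
\ln\norm{V_\omega(t)u}_{t,1}\le-a_{i+1}\Bigr\}.
\end{equation*}
These conditions are unaffected by a shift of time. Hence
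$E_i(\theta_t\omega)=\{v(t):v\in\cE_i\}$, and the invariance properties
in Definition \ref{def-complete}(i) hold.

Choose $t_0$ with $\omega_0:=\theta_{t_0}\omega\in G_0$. For $k\in\ZZ$
put $\omega_k=S^k\omega_0$, and define $t_k$ by
$t_{k+1}=t_k+r(\omega_k)$. Then $\theta_{t_k}\omega=\omega_k$, and
$t_k/k\to\bar r$ as $k\to\pm\infty$. If $t_k\le t<t_{k+1}$, then by
\eqref{eq-A} every orbit $v$ of $V$ satisfies
\begin{equation}\label{eq-compare}
C^{-2}\norm{v(t_{k+2})}\le\norm{v(t)}_{t,1}\le\norm{v(t)}_{t,\infty}
\le C^3\norm{v(t_{k-1})},
\end{equation}
where each inequality requires only that $v$ be defined at the times
occurring in it. Together with Theorem \ref{thm-met}, this shows that
for any $t_k\ge t$,
\begin{equation}\label{eq-F}
u\in F_i(\theta_t\omega)\iff V(t_k,t)u\in Z_i(\omega_k).
\end{equation}
In particular, $F_i(\omega)$ is closed.

We claim that an entire orbit $v$ belongs to $\cE_i$ if and only if
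$v(t_k)\in Y_i(\omega_k)$ for all $k$. Sufficiency follows from
\eqref{eq-compare} and Theorem \ref{thm-met}(2). Conversely, let
$v\in\cE_i$. By \eqref{eq-compare},
$\norm{v(t_k)}\le e^{-\hat a_ik+o(\abs k)}$. The forward estimate gives
$v(t_k)\in Z_{i-1}(\omega_k)$. The vectors
$z_k=v(t_k)-Q_i(\omega_k)v(t_k)\in Z_i(\omega_k)$ form an orbit of
$\cA$. Since $Q_i$ is tempered, for fixed $k$ and $n\to\infty$ we get
\begin{equation*}
\norm{z_k}\le\norm{\cA^{(n)}(\omega_{k-n})|_{Z_i(\omega_{k-n})}}\,
e^{\hat a_in+o(n)} .
\end{equation*}
The right side tends to zero by Theorem \ref{thm-met}(3). So $z_k=0$,
which proves the claim.

Consequently $v\mapsto v(t_k)$ is an isomorphism of
$\cE_0\oplus\dots\oplus\cE_i$ onto
$(Y_0\oplus\dots\oplus Y_i)(\omega_k)$, and evaluation at any time is
injective on this sum. Let $u\in X$ and $t_k\le t<t_{k+1}$. By
\eqref{eq-F} there is exactly one $v$ in the sum with
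$u-v(t)\in F_i(\theta_t\omega)$, namely the one with
\begin{equation}\label{eq-projection}
v(t_{k+2})=Q_i(\omega_{k+2})V(t_{k+2},t)u .
\end{equation}
Thus $X=E_0\oplus\dots\oplus E_i\oplus F_i$ at $\theta_t\omega$, and
$\Pi_i(\theta_t\omega)u=v(t)$. As $E_i$ and $F_i$ lie in $F_{i-1}$, we
obtain $F_{i-1}=E_i\oplus F_i$. By the temperedness statements in
Theorem \ref{thm-met},
$\norm{v(t_{k-1})}\le e^{o(\abs k)}\norm{V(t_{k+2},t)u}$, uniformly in
$u$. Hence \eqref{eq-compare} yields
\begin{equation}\label{eq-Pi}
\norm{\Pi_i(\theta_t\omega)u}_{t,\infty}\le e^{o(\abs t)}\norm u_{t,1}
\qquad\text{as }t\to\pm\infty,
\end{equation}
uniformly in $u$. A nonzero projection has norm at least one, so $\Pi_i$
is tempered.

For almost every $\omega$ we can take for $t_0$ the largest nonpositive
element of $\tau\ZZ$ with $\theta_{t_0}\omega\in G_0$. The $t_k$ are
then measurable functions with countably many values. The formulas
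$E_i(\omega)=V(0,t_0)Y_i(\omega_0)$ and \eqref{eq-projection} show that
$E_i$ is measurable and $\Pi_i$ is strongly measurable. This proves
(ii).

Property (iii) follows from \eqref{eq-compare} and Theorem
\ref{thm-met}(2), both for $\norm{\cdot}_{t,1}$ and for
$\norm{\cdot}_{t,\infty}$. Note that \eqref{eq-compare} also gives
$E_i(\omega)\subset X_{w(\omega)}$. For (iv), fix $n$ with
$t_{n-1}\ge0$. If $u\in F_i(\omega)$, $t_k\le t<t_{k+1}$ and $k>n$, then
\eqref{eq-A}, \eqref{eq-compare} and \eqref{eq-F} give
\begin{equation}\label{eq-slow}
\norm{V_\omega(t)u}_{t,\infty}\le
C^5\,\norm{\cA^{(k-1-n)}(\omega_n)|_{Z_i(\omega_n)}}\,\norm u_{\omega,1}.
\end{equation}
So the upper limit in (iv) is at most $-a_{i+1}$. If $a_{i+1}<\infty$,
the opposite bound comes from $E_{i+1}\subset F_i$.

Finally, the orbit $t\mapsto w(\theta_t\omega)$ lies in $\cE_0$. Vectors
outside $F_0(\omega)$ have growth rate zero, while those of
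$\ker\ell_\omega$ decay exponentially by Proposition \ref{prop-pair}(2).
Thus $\ker\ell_\omega\subset F_0(\omega)\ne X$. Therefore
$F_0(\omega)=\ker\ell_\omega$ and $E_0(\omega)=\spanned\{w(\omega)\}$.

\smallskip
(2) Combine \eqref{eq-norms} with \eqref{eq-Pi}, \eqref{eq-slow} and the
two versions of (iii) just proved.

\smallskip
(3) By Proposition \ref{prop-pair}(2),
$1\le\norm{V_\omega(t)}\le2\norm{\ell_\omega}$ for large $t$. So
$t^{-1}\ln\rho_t(\omega)\to\lambda_1$ on an invariant set of full
measure, and no vector grows faster than $w(\omega)$. If
$\norm{\ell_\omega}$ is tempered, part (2) now shows that
$E_0\oplus F_0$ is a generalized exponential separation with
$\tilde\sigma=\sigma_1$. Conversely, suppose that such a separation is
given. Its positive direction is that of $w(\omega)$, by Proposition
\ref{prop-pair}(1). Its complement is $\ker\ell_\omega$, because
$\norm{V_\omega(t)u}\to\abs{\ell_\omega(u)}$. If $P(\omega)$ is the
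projection onto the complement, then
$1\le\norm{\ell_\omega}\le1+\norm{P(\omega)}$, so $\norm{\ell_\omega}$
is tempered.

Now let $\lambda_1>-\infty$. The ergodic averages of $\ln\rho_1$ along
$\theta_1$ converge to $\lambda_1$, and $\ln^+\rho_1$ is integrable.
Hence $\ln\rho_1$ is integrable. For $s\in\TT\cap[0,1]$, the identity
$\ell_{\theta_s\omega}=\ell_{\theta_1\omega}\circ V_{\theta_s\omega}(1-s)$
and the equality $\rho_{1-s}(\theta_s\omega)=\rho_1(\omega)/\rho_s(\omega)$
give
\begin{equation*}
\norm{\ell_{\theta_s\omega}}\le\norm{\ell_{\theta_1\omega}}\,
\frac{\norm{U_{\theta_s\omega}(1-s)}\,\norm{U_\omega(s)}}{\rho_1(\omega)} .
\end{equation*}
Put $g(\omega)=\ln\norm{\ell_\omega}$. By (H3) there is an integrable
$f$ with $0\le g(\theta_s\omega)\le g(\theta_1\omega)+f(\omega)$ for all
such $s$. The case $s=0$ shows that Lemma \ref{lem-tempered} applies to
$g$. It also applies to $f$. Therefore $g(\theta_t\omega)/t\to0$ as
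$t\to\pm\infty$ in $\TT$, almost surely. The formula for $\lambda_{j+1}$
follows from (2) and $U_\omega(t)=\rho_t(\omega)V_\omega(t)$.
\end{proof}

\subsection{Contraction of ellipsoids and proof of Theorem
\ref{thm-bound}}

Everything rests on the following scalar inequality. Its point is the
weight $m$ attached to the supremum norm.

\begin{lemma}\label{lem-scalar}
Let $m\in\NN$ and $1\le\vk<\infty$. There are numbers
$\vartheta,A_1,A_2\ge0$, depending only on $m$ and $\vk$, with
$mA_1+A_2=h_m(\vk)$ and the following property. Let $b$ be a probability
measure, and let $\varphi$ satisfy $\int\varphi\,db=1$ and
$c\le\varphi\le\vk c$ for some $c>0$. Then, for every bounded measurable
$g$,
\begin{equation}\label{eq-scalar}
\Bigl(\int(\varphi-\vartheta)g\,db\Bigr)^2\le
A_1\norm g_\infty^2+A_2\int g^2\,db .
\end{equation}
\end{lemma}

\begin{proof}
If $\vk\le m$, take $\vartheta=1$, $A_1=0$ and $A_2=(\vk-1)^2/(4\vk)$.
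Integrating $(\varphi-c)(\vk c-\varphi)\ge0$, as in \cite{BhDa}, we get
\begin{equation*}
\int(\varphi-1)^2\,db\le(1-c)(\vk c-1)\le A_2 .
\end{equation*}
The Cauchy--Schwarz inequality gives \eqref{eq-scalar}.

Now let $\vk>m$. Put
\begin{gather*}
\gamma=\frac{\vk-1}{\vk+m},\qquad r=\frac{\vk-m}{\vk+m},\qquad
\varepsilon=1-r=\frac{2m}{\vk+m},\\
\vartheta=1-\gamma r,\qquad A_1=\gamma^2r,\qquad A_2=\gamma^2m\varepsilon .
\end{gather*}
Then $0<r<1$ and $mA_1+A_2=m\gamma^2=h_m(\vk)$. Write $c=1-\gamma x$,
with $x\ge0$.

If $x\le r$, then $\varphi-\vartheta$ is nonnegative and has integral
$\gamma r$. The left side of \eqref{eq-scalar} is then at most
$\gamma^2r^2\norm g_\infty^2\le A_1\norm g_\infty^2$.

Suppose that $x>r$. Write $\varphi=c+(\vk-1)c\,\psi$ with
$0\le\psi\le1$, and let $p=\int\psi\,db$. Since
$(\vk-1)cp=1-c=\gamma x$, we find
\begin{equation}\label{eq-p}
p=\frac{x\varepsilon}{2mc}>0,\qquad 1-p=\frac{u}{2c},
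\qquad\text{where } u:=2-(1+r)x\ge0 .
\end{equation}
Define $y$ and $z$ by $\int\psi g\,db=py$ and
$\int(1-\psi)g\,db=(1-p)z$, with $z=0$ if $p=1$. As
$c-\vartheta=-\gamma(x-r)$,
\begin{equation*}
\int(\varphi-\vartheta)g\,db=
\gamma\bigl[(pr+(1-p)x)\,y-(1-p)(x-r)\,z\bigr].
\end{equation*}
Moreover $\norm g_\infty^2\ge y^2$ and $\int g^2\,db\ge py^2+(1-p)z^2$.
So the right side of \eqref{eq-scalar} is at least
\begin{equation*}
\gamma^2\bigl[(r+m\varepsilon p)\,y^2+m\varepsilon(1-p)\,z^2\bigr].
\end{equation*}
By the Cauchy--Schwarz inequality it suffices to prove that
\begin{equation}\label{eq-goal}
\frac{(pr+(1-p)x)^2}{r+m\varepsilon p}+
\frac{(1-p)(x-r)^2}{m\varepsilon}\le1 .
\end{equation}

Put $v:=ru+x\varepsilon^2=2r+(1-3r)x$, which is positive by the first
expression. Expanding both sides, one verifies the identities
\begin{align}
v-x^2u&=(x-1)^2\bigl((1+r)x+2r\bigr),\label{eq-id1}\\
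x\varepsilon^3-u(x-r)^2&=(x-1)^2\bigl((1+r)x-2r^2\bigr).\label{eq-id2}
\end{align}
Both right sides are nonnegative, since $x>r$ and $r<1$. By
\eqref{eq-p} we have $r+m\varepsilon p=pr+v/(2c)$. Hence the
Cauchy--Schwarz inequality, \eqref{eq-p} and \eqref{eq-id1} give
\begin{equation*}
\frac{(pr+(1-p)x)^2}{r+m\varepsilon p}\le pr+\frac{2c(1-p)^2x^2}{v}
=pr+(1-p)\frac{x^2u}{v}\le pr+1-p .
\end{equation*}
By \eqref{eq-p} and \eqref{eq-id2},
\begin{equation*}
\frac{(1-p)(x-r)^2}{m\varepsilon}=\frac{u(x-r)^2}{2mc\,\varepsilon}
\le\frac{x\varepsilon^2}{2mc}=p\varepsilon .
\end{equation*}
Since $r+\varepsilon=1$, these two estimates add up to \eqref{eq-goal}.
\end{proof}

\begin{proposition}\label{prop-ellipsoid}
Let $T$ be a positive operator on $X$, let $w>0$, and suppose that
$w':=Tw\ne0$. Let $\vk\in[1,\infty]$, and if $\vk<\infty$ suppose that
$T$ is $\vk$-focusing. Let a linear map $\Lambda\colon\RR^m\to X_w$ and
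an $m\times m$ matrix $R$ satisfy $\norm{\Lambda\xi}_w\le\abs{R\xi}$ for
all $\xi$. Then there are a linear form $\chi$ on $\RR^m$ and an
$m\times m$ matrix $M$ such that $\norm M_2^2\le h_m(\vk)$ and
\begin{equation*}
\norm{T\Lambda\xi-\chi(\xi)w'}_{w'}\le\abs{MR\xi},\qquad\xi\in\RR^m .
\end{equation*}
\end{proposition}

\begin{proof}
If $\vk=\infty$, take $\chi=0$ and let $M$ be the identity. Let
$\vk<\infty$. We can write $\Lambda=\Lambda'R$, where $\Lambda'$
vanishes on the orthogonal complement of the range of $R$, and then
$\norm{\Lambda'\xi}_w\le\abs\xi$ for all $\xi$. So we may assume that
$R$ is the identity.

Take $\ee$ and $b$ from Lemma \ref{lem-linear}, rescaled so that
$b(w)=1$. Then $\ee\le w'\le\vk\ee$. Identify $X_w$ with $C(K)$ and
$X_{w'}$ with $C(K')$, so that $b$ is a probability measure on $K$. For
$z\in K'$, the functional $g\mapsto(Tg)(z)$ is a probability measure on
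$K$ lying between $\ee(z)b$ and $\vk\,\ee(z)b$. Its density with respect
to $b$ is therefore a function $\varphi$ as in Lemma \ref{lem-scalar},
with $c=\ee(z)$. Since $\vartheta$ does not depend on $z$, we obtain
\begin{equation*}
\norm{Tg-\vartheta\,b(g)w'}_{w'}^2\le A_1\norm g_w^2+A_2\int_Kg^2\,db,
\qquad g\in X_w .
\end{equation*}
Put $\chi(\xi)=\vartheta\,b(\Lambda\xi)$, and let $M$ be the positive
semidefinite matrix with
\begin{equation*}
\abs{M\xi}^2=A_1\abs\xi^2+A_2\int_K(\Lambda\xi)^2\,db .
\end{equation*}
The required estimate follows on taking $g=\Lambda\xi$. Write
$\Lambda\xi=\sum\xi_jf_j$. The hypothesis on $\Lambda$ means that
$\sum f_j^2\le1$ at every point of $K$. Hence
\begin{equation*}
\norm M_2^2=mA_1+A_2\int_K\sum_jf_j^2\,db\le mA_1+A_2=h_m(\vk).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bound}]
Infinite rates contribute nothing to the sum, and $h_m$ is nondecreasing
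in $m$. So we may assume that $\sigma_m<\infty$. Fix
$\omega\in\Omega_0$. Choose linearly independent vectors
$f_1,\dots,f_m$, where $f_j$ lies in the space $E_i(\omega)$ for which
$a_i=\sigma_j$. They belong to $X_{w(\omega)}\cap\ker\ell_\omega$. After
scaling, $\Lambda\xi:=\sum\xi_jf_j$ satisfies
$\norm{\Lambda\xi}_{\omega,\infty}\le\abs\xi$.

Apply Proposition \ref{prop-ellipsoid} successively to the operators
$V_{\theta_{k-1}\omega}(1)$, $k\ge1$. We obtain matrices $M_k$ with
$\norm{M_k}_2^2\le h_m(\vk(\theta_{k-1}\omega))$ and linear forms
$\chi_n$ such that
\begin{equation*}
\norm{V_\omega(n)\Lambda\xi-\chi_n(\xi)w(\theta_n\omega)}_{\theta_n\omega,\infty}
\le\abs{R_n\xi},\qquad R_n:=M_n\cdots M_1 .
\end{equation*}
The functional $\ell_{\theta_n\omega}$ annihilates
$V_\omega(n)\Lambda\xi$, so $\abs{\chi_n(\xi)}\le\abs{R_n\xi}$.
Consequently
\begin{equation}\label{eq-upper}
\norm{V_\omega(n)\Lambda\xi}_{\theta_n\omega,1}\le2\abs{R_n\xi}.
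\end{equation}

Let $\xi$ range over the unit vectors supported on the first $j$
coordinates. Then $\Lambda\xi$ lies in the sum of the $E_i(\omega)$ with
$a_i\le\sigma_j$, and the largest norm of its components is bounded away
from zero. By (ii) and (iii) of Definition \ref{def-complete}, the left
side of \eqref{eq-upper} is at least $e^{-n\sigma_j-o(n)}$, uniformly in
$\xi$. The max-min formula for singular values gives
$s_j(R_n)\ge e^{-n\sigma_j-o(n)}$. By Lemma \ref{lem-horn},
\begin{equation*}
\ln\sum_{j=1}^me^{-2\sigma_j}\le\liminf_{n\to\infty}\frac1n
\sum_{k=0}^{n-1}\ln h_m(\vk(\theta_k\omega)).
\end{equation*}
The function $\ln h_m(\vk)$ is bounded above by $\ln m$. By the Birkhoff
ergodic theorem, which does not require $\theta_1$ to be ergodic, the
right side has integral $\int\ln h_m(\vk)\,d\PP$. The left side is
constant, so \eqref{eq-main} follows.

Since $me^{-2\sigma_m}\le\sum_{j\le m}e^{-2\sigma_j}$, we get
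\eqref{eq-single}. Since $h_m(\vk)\le h_\infty(\vk)\le\vk$, letting
$m\to\infty$ gives \eqref{eq-infinite}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-hopf}]
Let $\Omega$ be one point and $U(n)=T^n$. Then $T^3$ is compact by Lemma
\ref{lem-compact}, so the finite Lyapunov exponents, with multiplicity,
are the numbers $\ln\abs{\mu_j}$ with $\mu_j\neq0$. Also
$\lambda_1=\ln\rho_1>-\infty$. By Theorem \ref{thm-separation}(3),
$e^{-\sigma_j}=\abs{\mu_{j+1}}/\mu_1$, and Theorem \ref{thm-bound}
applies.
\end{proof}

\subsection{Extremal systems and proof of Theorem \ref{thm-optimal}}

In all examples below, $X$ is $L_2$ of a probability space, and $\one$
is an eigenvector of each $U_\omega(1)$ and of its adjoint. So the
principal pair is $w(\omega)=\one$, $\ell_\omega(u)=\int u$. By Theorem
\ref{thm-separation}(2), the spectrum can be computed from
\eqref{eq-count} in the norm of $L_2$.

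\begin{proof}[Proof of Theorem \ref{thm-optimal}]
(1) For any measurable $\vk\colon\Omega\to[1,\infty)$ put
\begin{equation*}
U_\omega(1)u=(u_1+\dots+u_{m+1})\one+(\vk(\omega)-1)u,
\qquad u\in\RR^{m+1}.
\end{equation*}
The entries of this matrix lie in $[1,\vk(\omega)]$. On $\one^\perp$ the
operator $V_\omega(1)$ is multiplication by
$(\vk(\omega)-1)/(\vk(\omega)+m)$. By the ergodic theorem,
$\sigma_1=\dots=\sigma_m$ and
\begin{equation}\label{eq-example}
me^{-2\sigma_m}=\exp\int_\Omega\ln\frac{m(\vk-1)^2}{(\vk+m)^2}\,d\PP .
\end{equation}
If $\vk\ge m$, this is equality in \eqref{eq-main} and
\eqref{eq-single}.

\smallskip
(2) On $L_2(\RR/\ZZ)$ consider convolution with the function $k$ which
equals $\vk$ on an arc of length $1/(\vk+1)$ and equals $1$ elsewhere.
Then $\int k=2\vk/(\vk+1)$ and $\int k^2=\vk$. The eigenvalues are the
Fourier coefficients of $k$, so Parseval's identity gives
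\begin{equation*}
\sum_je^{-2\sigma_j}=\frac{\int k^2}{(\int k)^2}-1=\frac{(\vk-1)^2}{4\vk}.
\end{equation*}

Next, let $I=\{1,\dots,m+1\}$, let $\mathcal B$ be the set of its
$d$-element subsets, and let $X=L_2(I\times\mathcal B)$ with the uniform
probability. Put $k(B,i)=\vk$ if $i\in B$ and $k(B,i)=1$ otherwise. Let
$(Tu)(i',B')$ be the mean of $k(B',i)u(i,B)$ over all $(i,B)$. With
$\delta=d/(m+1)$ and $\rho=1+(\vk-1)\delta$ we have
$T\one=T^*\one=\rho\one$. The operator $T^*T$ vanishes on the orthogonal
complement of the functions of $i$ alone. On those functions it commutes
with all permutations of $I$. So it is a scalar on the $m$-dimensional
space of such functions with mean zero. Its trace is the mean of $k^2$,
which is $\rho^2+(\vk-1)^2\delta(1-\delta)$. The scalar is therefore
$(\vk-1)^2\delta(1-\delta)/m$.

Let $\theta_1$ interchange two points, with $U_\omega(1)=T$ at the first
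and $U_\omega(1)=T^*$ at the second. At the first point
$V_\omega(2n)=(T^*T/\rho^2)^n$. Hence $\sigma_1=\dots=\sigma_m$, and
since $\delta=1/(1+s)$,
\begin{equation*}
me^{-2\sigma_m}=\frac{(\vk-1)^2\delta(1-\delta)}{\rho^2}
=\frac{s(\vk-1)^2}{(\vk+s)^2}
=h_\infty(\vk)\Bigl(1-\Bigl(\frac{\vk-s}{\vk+s}\Bigr)^2\Bigr).
\end{equation*}
If $d=(m+1)/(\vk+1)$, then $s=\vk$. In general, the nearest integer $d$
gives $s=\vk+O(m^{-1})$.

\smallskip
(3) In this class $1<\vk<\infty$ almost surely. With $y=\frac12\ln\vk$
and $y_0=\frac12\ln m$ we have
\begin{equation*}
h_\infty(\vk)=\sinh^2y,\qquad
h_m(\vk)=\frac{\sinh^2y}{\cosh^2((y-y_0)^+)} .
\end{equation*}
The derivative of $\ln h_m$ with respect to $\ln h_\infty$ equals
$1-\tanh((y-y_0)^+)\tanh y$, which is nonincreasing. So $\ln h_m$ is a
concave function of $\ln h_\infty$. By \eqref{eq-main} and Jensen's
inequality, both suprema are at most $h_m(\vk_0)$.

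If $\vk_0\ge m$, this value is attained by (1) with $\vk\equiv\vk_0$.
Let $\vk_0<m$ and $0<\varepsilon<1$. There is $\vk_\varepsilon\in(1,m)$
with
\begin{equation*}
\varepsilon\ln h_\infty(\vk_\varepsilon)+(1-\varepsilon)\ln h_\infty(m)
=\ln h_\infty(\vk_0).
\end{equation*}
Let $\vk$ equal $\vk_\varepsilon$ on a set of measure $\varepsilon$ and
equal $m$ elsewhere. Then \eqref{eq-example} gives
\begin{equation*}
me^{-2\sigma_m}=h_\infty(\vk_0)
\Bigl(\frac{4m\vk_\varepsilon}{(\vk_\varepsilon+m)^2}\Bigr)^{\varepsilon}
\ge h_m(\vk_0)\Bigl(\frac{4m}{(m+1)^2}\Bigr)^{\varepsilon}.
\end{equation*}
It remains to let $\varepsilon\to0$.
\end{proof}

\subsection{Prescribed spectra and proof of Theorem \ref{thm-inverse}}

\begin{proof}[Proof of Theorem \ref{thm-inverse}]
The condition in (1) is necessary by \eqref{eq-infinite}. For $m\ge2$
the functions $\ln(m/h_m(\vk))/\ln m$ are nonnegative, and their lower
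limit is at least $1$ wherever $\vk<\infty$. So \eqref{eq-single} and
Fatou's lemma show that the condition in (2) is necessary. We prove
sufficiency in both cases by one construction.

\smallskip
\emph{Parameters.} Choose $\zeta_j\ge\sigma_j$, finite whenever
$\sigma_j$ is finite, such that $\sum e^{-2\zeta_j}<1$ and
\begin{equation*}
\delta_j:=1-\sigma_j/\zeta_j\to0,
\end{equation*}
where $\delta_j:=0$ if $\sigma_j=\infty$. In case (1) it suffices to
increase finitely many $\sigma_j$, so that $\delta_j=0$ for large $j$.
In case (2) take
$\zeta_j=\max\{\sigma_j,\frac12\ln(Cj\ln^2(j+1))\}$ with $C$ large.

The numbers $p_j=\sup_{i\ge j}\sqrt{\delta_i}$ are smaller than $1$ and
decrease to $0$. Put $\eta_j=\sigma_j$ if $\delta_j=0$, and
$\eta_j=\zeta_j(p_j-\delta_j)/p_j$ otherwise. Then $\eta_j>0$, and
\begin{equation}\label{eq-mean}
p_j\eta_j+(1-p_j)\zeta_j=\sigma_j\qquad\text{whenever }\sigma_j<\infty .
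\end{equation}
Let $(J_n)_{n\in\ZZ}$ be independent random variables with values in
$\{0,1,2,\dots\}$ such that $J_n\ge j$ with probability $p_j$ for
$j\ge1$. We realize them as the coordinates of a Bernoulli shift
$(\Omega',\theta')$. In case (1) they take finitely many values.

\smallskip
\emph{Operators.} Fix $\varepsilon\in(0,1)$ with
$\sum e^{-2\zeta_j}\le\varepsilon^2$. Choose disjointly supported
functions $\psi_j\colon[0,1]\to\{-1,0,1\}$ with $\int\psi_j=0$ and
$\varepsilon^2\int\psi_j^2=e^{-2\zeta_j}$. Let
$X=L_2(\{-1,1\}^{\NN}\times[0,1])$, with the product of the Haar and
Lebesgue measures. For an integer $J\ge0$ define
\begin{equation*}
(T_Ju)(x',y')=\iint\prod_{j\le J}\bigl(1+e^{-\eta_j}x_jx'_j\bigr)
\Bigl(1+\varepsilon\sum_{j>J}x_j\psi_j(y')\Bigr)u(x,y)\,dx\,dy .
\end{equation*}
The kernel lies between two positive constants depending on $J$. So
$T_J$ and $T_J^*$ are focusing with $\ee=\one$. Both operators fix
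$\one$, and therefore have norm one.

The operator $T_J$ annihilates the orthogonal complement of the
functions of $x$ alone. The latter space has the orthonormal basis
$x_B=\prod_{j\in B}x_j$, where $B\subset\NN$ is finite. With
$B_0=B\cap[1,J]$ we have
\begin{equation*}
(T_Jx_B)(x',y')=\prod_{i\in B_0}\bigl(e^{-\eta_i}x_i'\bigr)\cdot
\begin{cases}
1&\text{if }B=B_0,\\
\varepsilon\psi_j(y')&\text{if }B\setminus B_0=\{j\},\\
0&\text{otherwise.}
\end{cases}
\end{equation*}
These images are mutually orthogonal, so $T_J^*T_J$ is diagonal in the
basis $(x_B)$. Its eigenvalue on $x_j$ is $e^{-2\eta_j}$ if $j\le J$,
and is $e^{-2\zeta_j}$ if $j>J$. For $J=0$ it annihilates every $x_B$
with $\#B\ge2$.

\smallskip
\emph{The system.} On $\Omega=\Omega'\times\{0,1\}$ put
$\theta_1(\omega',0)=(\omega',1)$ and
$\theta_1(\omega',1)=(\theta'\omega',0)$. This transformation is
ergodic. Put $U_{(\omega',0)}(1)=T_{J_0}$ and
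$U_{(\omega',1)}(1)=T_{J_0}^*$. Then (H1)--(H3) hold with $\vk<\infty$
and $\lambda_1=0$, and $V=U$. In case (1) only finitely many operators
occur. The system and its dual are then focusing with a common constant
and with the vector $\one$, so all hypotheses of
\cite[Theorem 3.8]{MiSh1} hold.

For $\omega=(\omega',0)$ we have
$U_\omega(2n)=\prod_{0\le k<n}T_{J_k}^*T_{J_k}$. Almost surely, the
indices $k$ with $J_k=0$ have density $1-p_1>0$. Hence, for large $n$,
$U_\omega(2n)$ annihilates the orthogonal complement of
$\{\one,x_1,x_2,\dots\}$. By \eqref{eq-mean} and the law of large
numbers, $x_j$ has growth rate $-\sigma_j$. On the closed span of
$\{x_j:j>N\}$ the growth rate is at most $-(1-p_1)\inf_{j>N}\zeta_j$,
which tends to $-\infty$ as $N\to\infty$. Consequently, for
$0<a<\infty$, a vector has upper growth rate at most $-a$ if and only if
it is orthogonal to $\one$ and to all $x_j$ with $\sigma_j<a$. By
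\eqref{eq-count}, the separation spectrum is $(\sigma_j)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arn} L. Arnold, \emph{Random Dynamical Systems}, Springer,
Berlin, 1998.

\bibitem{ArGuDe} L. Arnold, V. M. Gundlach and L. Demetrius,
\emph{Evolutionary formalism for products of positive random matrices},
Ann. Appl. Probab. \textbf{4} (1994), 859--901.

\bibitem{BhDa} R. Bhatia and C. Davis, \emph{A better bound on the
variance}, Amer. Math. Monthly \textbf{107} (2000), 353--357.

\bibitem{Bir} G. Birkhoff, \emph{Extensions of Jentzsch's theorem},
Trans. Amer. Math. Soc. \textbf{85} (1957), 219--227.

\bibitem{EvNu1} S. P. Eveson and R. D. Nussbaum, \emph{An elementary
proof of the Birkhoff--Hopf theorem}, Math. Proc. Cambridge Philos. Soc.
\textbf{117} (1995), 31--55.

\bibitem{EvNu2} S. P. Eveson and R. D. Nussbaum, \emph{Applications of
the Birkhoff--Hopf theorem to the spectral theory of positive linear
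operators}, Math. Proc. Cambridge Philos. Soc. \textbf{117} (1995),
491--512.

\bibitem{GTQ} C. Gonz\'alez-Tokman and A. Quas, \emph{A semi-invertible
operator Oseledets theorem}, Ergodic Theory Dynam. Systems \textbf{34}
(2014), 1230--1272.

\bibitem{Hopf} E. Hopf, \emph{An inequality for positive linear integral
operators}, J. Math. Mech. \textbf{12} (1963), 683--692.

\bibitem{Hor} J. Horan, \emph{Asymptotics for the second-largest
Lyapunov exponent for some Perron--Frobenius operator cocycles},
arXiv:1910.12112.

\bibitem{HoJo} R. A. Horn and C. R. Johnson, \emph{Topics in Matrix
Analysis}, Cambridge University Press, Cambridge, 1991.

\bibitem{KMNO} M. Kryspin, J. Mierczy\'nski, S. Novo and R. Obaya,
\emph{Two dynamical approaches to the notion of exponential separation
for random systems of delay differential equations}, arXiv:2305.17990.

\bibitem{LiLu} Z. Lian and K. Lu, \emph{Lyapunov exponents and invariant
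manifolds for random dynamical systems in a Banach space}, Mem. Amer.
Math. Soc. \textbf{206} (2010), no.~967.

\bibitem{LiWa} Z. Lian and Y. Wang, \emph{On random linear dynamical
systems in a Banach space. I. Multiplicative ergodic theorem and
Krein--Rutman type theorems}, Adv. Math. \textbf{312} (2017), 374--424.

\bibitem{MiNoOb} J. Mierczy\'nski, S. Novo and R. Obaya, \emph{Principal
Floquet subspaces and exponential separations of type II with
applications to random delay differential equations}, Discrete Contin.
Dyn. Syst. \textbf{38} (2018), 6163--6193.

\bibitem{MiSh1} J. Mierczy\'nski and W. Shen, \emph{Principal Lyapunov
exponents and principal Floquet spaces of positive random dynamical
systems. I. General theory}, Trans. Amer. Math. Soc. \textbf{365}
(2013), 5329--5365.

\bibitem{MiSh2} J. Mierczy\'nski and W. Shen, \emph{Principal Lyapunov
exponents and principal Floquet spaces of positive random dynamical
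systems. II. Finite-dimensional systems}, arXiv:1209.3381.

\bibitem{MiSh3} J. Mierczy\'nski and W. Shen, \emph{Principal Lyapunov
exponents and principal Floquet spaces of positive random dynamical
systems. III. Parabolic equations and delay systems}, arXiv:1411.1893.

\bibitem{PuSh} C. Pugh and M. Shub, \emph{Ergodic elements of ergodic
actions}, Compositio Math. \textbf{23} (1971), 115--122.

\bibitem{Sch} H. H. Schaefer, \emph{Banach Lattices and Positive
Operators}, Springer, Berlin, 1974.

\bibitem{YeBa} M. Ye and A. Barg, \emph{Optimal schemes for discrete
distribution estimation under locally differential privacy}, IEEE Trans.
Inform. Theory \textbf{64} (2018), 5662--5676.

\end{thebibliography}

\end{document}
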